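\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of relative solidity]{A short proof of relative solidity for relatively hyperbolic groups}
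\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countable group that is hyperbolic relative to subgroups $H_1,\dots,H_n$. Ariza Mejia, Amaraweera, Chifan and Khan showed that $\Ll(G)$ is solid relative to the subalgebras $\Ll(H_i)$ when the $H_i$ are exact and residually finite. We give a short proof which needs neither residual finiteness nor finite generation. It rests on one explicit weight function, whose properties follow from thinness of triangles. A separate argument removes exactness as well.
\end{abstract}

\maketitle

\section{Introduction}

The von Neumann algebra $\Ll(G)$ of a countable group $G$ is generated by the left translations $(u_g)_{g\in G}$ of $\ell^2(G)$. Negative curvature of $G$ is reflected in $\Ll(G)$ as a shortage of commuting subalgebras. The first results of this kind were the primeness theorems of Popa \cite{Pop83} and Ge \cite{Ge98} for free group factors. Ozawa \cite{Oza04} then proved that $\Ll(G)$ is \emph{solid} for every hyperbolic group $G$: all its diffuse subalgebras have amenable relative commutant. Chifan and Sinclair \cite{CS13} connected his method with deformation/rigidity theory through the notion of an array.

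When $G$ is only relatively hyperbolic, its peripheral subgroups may contain large commuting subgroups, and one expects this to be the sole obstruction to solidity. This was established for free products in \cite{CH10}, for exact, residually finite peripheral subgroups in \cite{AACK25}, and for finitely generated exact $G$ by Chifan, Toyosawa and Yang \cite{CTY26}. The purpose of this paper is to derive the main theorem of \cite{AACK25} by a direct argument from the definition of relative hyperbolicity.

\section{Main results}

Throughout, groups are countable, $n\geq1$, and subalgebras of a corner $p\M p$ have unit $p$. The following is \cite[Conjecture 2.1]{AACK25}. The relation $\prec$ is recalled in Section \ref{popa}.

\begin{conjecture}\label{conj}
Suppose $G$ is hyperbolic relative to $\Pp=\{H_1,\dots,H_n\}$, and $p$ is a nonzero projection of $\M=\Ll(G)$. If $\A\subseteq p\M p$ is a von Neumann subalgebra and $\A'\cap p\M p$ has no amenable direct summand, then $\A\prec_\M\Ll(H_i)$ for some $i$.
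\end{conjecture}

Our first result is \cite[Theorem A]{AACK25} without its residual finiteness hypothesis.

\begin{main}\label{A}
Conjecture \ref{conj} is true if $H_1,\dots,H_n$ are exact.
\end{main}

We deduce it from a statement about groups. Call a subset of $G$ \emph{small} if it is covered by finitely many sets $sH_it$ with $s,t\in G$. Limits as $x\to\infty/\Pp$ are taken along the complements of small sets.

\begin{main}\label{B}
If $G$ is hyperbolic relative to $\Pp=\{H_1,\dots,H_n\}$, there are probability measures $(\mu_x)_{x\in G}$ on $G$ such that
\[
\lim_{x\to\infty/\Pp}\|s\mu_x-\mu_{sxt}\|_1=0\quad\text{for all }s,t\in G.
\]
\end{main}

For exact $G$ this says that $G$ is bi-exact relative to $\Pp$ in the sense of \cite[Section 15.1]{BO08}. So it also recovers \cite[Theorem C]{CTY26}, without finite generation.

The proofs in \cite{AACK25} and \cite{CTY26} both have two stages. The first uses Oyakawa's array \cite{Oya23}, which is built on the Mineyev--Yaman bicombing. Since this array controls the distance in the coned-off Cayley graph, it confines $\A$ only to products of several peripheral cosets. The second stage reduces such a product to a single coset. In \cite{AACK25} this takes Dehn filling, the Cohen--Lyndon property and the free product deformation of \cite{IPP08}. In \cite{CTY26} it takes a filtration by ideals of $\ell^\infty(G)$, a separation theorem for products of cosets, and amenability of the action on each successive quotient.

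We need neither the bicombing nor a second stage. We weight the points of a relative geodesic from $1$ to $x$ by their distance to $\{1,x\}$, measured in a \emph{proper} metric on $G$. The average weight tends to infinity as $x\to\infty/\Pp$, even if the geodesic stays short. For example, if $x=h_1h_2\in H_1*H_2$ with $h_1$ and $h_2$ large, the midpoint $h_1$ is far from both ends. Formula \eqref{weight} extends these weights to $G$ in such a way that moving the endpoints changes each weight by a bounded amount. Normalizing gives $\mu_x$.

The proof of Theorem \ref{B} is self-contained. Theorem \ref{A} follows by Ozawa's solidity argument, which we include. That step uses only the general results listed in Section \ref{vN}, which underlie the earlier proofs too.

The last section is not needed for Theorems \ref{A} and \ref{B}. There we use a different argument, on the Bowditch boundary, to settle the remaining case.

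\begin{main}\label{C}
Conjecture \ref{conj} is true for arbitrary $H_1,\dots,H_n$.
\end{main}

\section{Preliminaries on groups}

\subsection{Intervals in relatively hyperbolic groups}

A \emph{circuit} in a graph is a simple closed path. A graph is \emph{fine} if each edge lies on only finitely many circuits of any given length. Following Bowditch \cite{Bow12}, $G$ is \emph{hyperbolic relative to} $\Pp$ if it acts on a connected fine hyperbolic graph $K$, with finitely many orbits of edges and finite edge stabilizers, so that the infinite $H_i$ represent the conjugacy classes of infinite vertex stabilizers. For countable groups this agrees with the other usual definitions \cite{Hru10}. Note that every coset of a vertex stabilizer is small.

Fix $K$ and a vertex $o$. Fix an integer $\delta\geq1$ such that, in any geodesic triangle, each vertex on one side is within $\delta$ of a vertex on the other two. Call two edges \emph{close} if they are equal or lie on a common circuit of length at most $20\delta+6$. By fineness, each edge is close to only finitely many edges.

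The next lemma is a form of Dahmani's conical thinness of triangles. We include a variant of the usual proof; compare \cite[Proposition 1.10]{CD18} and \cite[Lemma 7]{Oza06}.

\begin{lemma}\label{thin}
In a geodesic triangle of $K$, each edge of one side is close to an edge of one of the other two sides.
\end{lemma}

\begin{proof}
Let $e$ be an edge of $[v_1,v_2]$ which is not in $Y=[v_1,v_3]\cup[v_2,v_3]$. For $j=1,2$ define a path $\alpha_j$ as follows. Start at the endpoint of $e$ nearer to $v_j$ and follow the side towards $v_j$ for $\delta$ steps, stopping early if $v_j$ is reached. Then take a shortest path to $Y$, ending at a vertex $r_j$. This second part has length at most $\delta$, and it is trivial if we stopped early. As $[v_1,v_2]$ is geodesic, $\alpha_1$ and $\alpha_2$ are disjoint. Both lie within $4\delta+1$ of $r_1$.

Next follow $[r_1,v_3]\subseteq Y$ from $r_1$ for $5\delta+2$ steps, stopping early if $v_3$ is reached. The vertex we arrive at is either $v_3$ or more than $\delta$ away from any geodesic $[r_1,r_2]$. So it is within $\delta$ of $[r_2,v_3]\subseteq Y$. Cross to that segment by a shortest path, and follow the segment to $r_2$. This gives a path $\gamma$ from $r_1$ to $r_2$ of length at most $16\delta+5$. The crossing is trivial or stays at distance at least $4\delta+2$ from $r_1$. Hence every edge of $\gamma$ that meets $\alpha_1$ is in $Y$. In particular, $e$ is not an edge of $\alpha_1\cup\gamma\cup\alpha_2$.

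Join the endpoints of $e$ by a simple path in $\alpha_1\cup\gamma\cup\alpha_2$, starting in $\alpha_1$. Its first edge leaving the vertex set of $\alpha_1$ belongs to $\gamma$, and thus to $Y$. Adding $e$ gives a circuit of length at most $20\delta+6$.
\end{proof}

For a metric on $G$, write $N_R(S)$ for the closed $R$-neighborhood of $S\subseteq G$. The metric is \emph{proper} if its balls are finite. The next lemma is all that the proof of Theorem \ref{B} uses about $G$.

\begin{lemma}\label{intervals}
There are a proper left invariant metric $d$ on $G$ and finite sets $I(a,b)\subseteq G$ such that, for all $a,b,c,g\in G$ and $R\geq0$:
\begin{enumerate}
\item $a,b\in I(a,b)=I(b,a)$, \ $I(a,a)=\{a\}$, \ and $I(ga,gb)=gI(a,b)$;
\item $I(a,c)\subseteq N_1\big(I(a,b)\cup I(b,c)\big)$;
\item the set of $x\in G$ with $I(1,x)\subseteq N_R(\{1,x\})$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
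Let $\E(a,b)$ be the set of edges lying on some geodesic from $ao$ to $bo$. It is finite, by Lemma \ref{thin} applied to bigons. Let $\E_0$ be a finite set of representatives of the edge orbits. Each edge belongs to $y\E_0$ for at least one and at most finitely many $y\in G$. Hence the sets
\[
I(a,b)=\{a,b\}\cup\{y\in G: y\E_0\cap\E(a,b)\neq\emptyset\}
\]
are finite, and they satisfy (1).

The set $D$ of all $g\in G$ such that an edge of $g\E_0$ is close to an edge of $\E_0$ is also finite. Being countable, $G$ has a proper left invariant metric $d$. Rescale it so that $d(1,g)\leq1$ for $g\in D$. Then $d(y,y')\leq 1$ whenever an edge of $y\E_0$ is close to an edge of $y'\E_0$, so (2) follows from Lemma \ref{thin}.

For (3), let $U$ be the finite set consisting of $o$ and the endpoints of the edges in $N_R(\{1\})\E_0$. If $I(1,x)\subseteq N_R(\{1,x\})$, each edge of a geodesic from $o\in U$ to $xo\in xU$ has both endpoints in $U$ or both in $xU$. Thus $U\cap xU\neq\emptyset$. This places $x$ in one of finitely many cosets of vertex stabilizers.
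\end{proof}

\subsection{Weights associated with intervals}

Varying the endpoints of a geodesic to gain approximate invariance is a familiar idea from proofs of boundary amenability \cite{Kai04,Oza06}, where one averages over the new endpoints. We take a supremum instead.

\begin{proof}[Proof of Theorem \ref{B}]
For $a,b,y\in G$ define
\begin{equation}\label{weight}
w_{a,b}(y)=\sup\big\{\,d\big(y,\,I(a,a')\cup I(b,b')\big)\ :\ a',b'\in G,\ y\in I(a',b')\,\big\}.
\end{equation}
Then $w_{ga,gb}(gy)=w_{a,b}(y)$, and we have the following three properties.
\begin{enumerate}
\item[(a)] \emph{$0\leq w_{a,b}(y)\leq d(y,\{a,b\})$, with equality on the right if $y\in I(a,b)$.}

Indeed, $I(a,a')\cup I(b,b')$ contains $\{a,b\}$, and equals it for $(a',b')=(a,b)$.

\item[(b)] \emph{If $w_{a,b}(y)>2$, then $y\in N_2(I(a,b))$.}

Indeed, $I(a',b')\subseteq N_2\big(I(a,a')\cup I(a,b)\cup I(b,b')\big)$, by two applications of Lemma \ref{intervals}(2).

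\item[(c)] $\|w_{a,b}-w_{a_1,b_1}\|_\infty\leq1+\max\{\diam I(a,a_1),\diam I(b,b_1)\}$.

Indeed, by Lemma \ref{intervals}(2) the Hausdorff distance between $I(a,a')$ and $I(a_1,a')$ is at most $1+\diam I(a,a_1)$. The same holds at the other end, and the two suprema run over the same pairs $(a',b')$.
\end{enumerate}

Put $f_x=\max\{w_{1,x}-2,0\}$, and let $\beta(R)$ be the cardinality of a closed ball of radius $R$. By (b),
\[
|\supp f_x|\leq\beta(2)\,|I(1,x)|.
\]
Let $R>0$. By (a), $f_x>R$ on $I(1,x)\setminus N_{R+2}(\{1,x\})$. Hence
\[
|I(1,x)|\leq 2\beta(R+2)+\|f_x\|_1/R,
\]
and $\|f_x\|_1>R$ outside a small set, by Lemma \ref{intervals}(3). As $R$ is arbitrary, it follows that
\begin{equation}\label{mean}
\|f_x\|_1\to\infty\quad\text{and}\quad\kappa(x):=\frac{|\supp f_x|}{\|f_x\|_1}\to0,\qquad\text{as }x\to\infty/\Pp.
\end{equation}

Let $\mu_x=f_x/\|f_x\|_1$, and choose $\mu_x$ arbitrarily on the small set where $f_x=0$. Fix $s,t\in G$. Applying (c) to $w_{s,sx}$ and $w_{1,sxt}$ gives $\|sf_x-f_{sxt}\|_\infty\leq C$, where $C=1+\max\{\diam I(1,s),\diam I(1,t)\}$ does not depend on $x$. So outside a small set,
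\[
\|s\mu_x-\mu_{sxt}\|_1\leq\frac{2\,\|sf_x-f_{sxt}\|_1}{\max\{\|f_x\|_1,\|f_{sxt}\|_1\}}\leq2C\big(\kappa(x)+\kappa(sxt)\big).
\]
Translates of small sets are small, so \eqref{mean} finishes the proof.
\end{proof}

\section{Preliminaries on von Neumann algebras}\label{vN}

We view $\M=\Ll(G)$, with its trace $\tau$, inside $\ell^2(G)$. For $c\in\M$ let $\overline c$ be the operator $\eta\mapsto\eta c^*$. Norms of tensors are taken in $\mathbb B(\ell^2(G)\otimes\ell^2(G))$.

\subsection{Amenability and exactness}

We use Haagerup's form of a criterion of Connes \cite{Con76}.

\begin{theorem}[{\cite[Lemma 2.2]{Haa85}}]\label{amen}
A von Neumann subalgebra $\B\subseteq p\M p$ is amenable if $\|\sum_{j=1}^r b_j\otimes\overline{b_j}\|\geq r$ for every nonzero central projection $q\in\B$, every $r$, and all unitaries $b_1,\dots,b_r$ of $\B q$.
\end{theorem}

Exactness enters only through the next statement.

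\begin{theorem}[Ozawa, Kirchberg]\label{locref}
Suppose $G$ is hyperbolic relative to exact subgroups $H_1,\dots,H_n$. For contractions $b_1,\dots,b_r\in\M$ and $\varepsilon>0$, there are contractions $c_1,\dots,c_r\in C_r^*(G)$ with $\|b_j-c_j\|_2\leq\varepsilon$ and $\|\sum_jc_j\otimes\overline{c_j}\|\leq\|\sum_jb_j\otimes\overline{b_j}\|$.
\end{theorem}

Indeed, a group acting on a countable fine hyperbolic graph with finite quotient and exact vertex stabilizers is exact \cite[Theorem 1]{Oza06}. Hence $C^*_r(G)$ is locally reflexive, by Kirchberg's theorem \cite[Chapter 9]{BO08}. As $\M$ is a summand of $C_r^*(G)^{**}$, the inclusion of $\operatorname{span}\{b_j\}$ in $\M$ is a pointwise weak limit of complete contractions $\theta$ into $C_r^*(G)$. Convex combinations converge in $\|\cdot\|_2$, and we take $c_j=\theta(b_j)$.

\subsection{Popa's intertwining techniques}\label{popa}

\begin{theorem}[{\cite[Section 2]{Pop06}}]\label{corner}
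For von Neumann subalgebras $\A\subseteq p\M p$ and $\Q\subseteq\M$, the following are equivalent. When they hold, one writes $\A\prec_\M\Q$.
\begin{enumerate}
\item There are projections $e\in\A$, $f\in\Q$, a normal unital $*$-homomorphism $\theta:e\A e\to f\Q f$ and a partial isometry $0\neq w\in f\M e$ with $\theta(a)w=wa$ for $a\in e\A e$.
\item No sequence of unitaries $a_k\in\A$ satisfies $\|E_\Q(xa_ky)\|_2\to0$ for all $x,y\in\M$.
\end{enumerate}
\end{theorem}

If $\A\nprec_\M\Ll(H_i)$ for all $i$, then a single sequence of unitaries $a_k\in\A$ satisfies
\begin{equation}\label{escape}
\|E_{\Ll(H_i)}(xa_ky)\|_2\to0\quad\text{for all }x,y\in\M\text{ and }1\leq i\leq n.
\end{equation}
This well-known fact follows by applying the theorem to $\A\otimes e_{11}$ and $\bigoplus_i\Ll(H_i)\otimes e_{ii}$ inside $\M\otimes\mathbb M_n(\mathbb C)$.

\section{Relative solidity for exact peripheral subgroups}

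The passage from Theorem \ref{B} to Theorem \ref{A} is due to Ozawa; see \cite{Oza04} and \cite[Theorem 15.1.5]{BO08}.

\begin{proof}[Proof of Theorem \ref{A}]
Suppose $\A\nprec_\M\Ll(H_i)$ for all $i$, and take $(a_k)$ as in \eqref{escape}. We show that $\B=\A'\cap p\M p$ is amenable. Fix $q$ and $b_1,\dots,b_r$ as in Theorem \ref{amen}, and put $\xi_k=a_kq$. Then $\|\xi_k\|_2=\|q\|_2$ and $b_j\xi_kb_j^*=\xi_k$. The restriction of $\xi_k\in\ell^2(G)$ to $sH_it$ has norm $\|E_{\Ll(H_i)}(u_s^*a_kqu_t^*)\|_2$. So the restriction of $\xi_k$ to any small set tends to $0$ in norm.

With $\mu_x$ as in Theorem \ref{B}, define an isometry $V:\ell^2(G)\to\ell^2(G)\otimes\ell^2(G)$ by
\[
V\delta_x=\sum_{y\in G}\mu_x(y)^{1/2}\,\delta_y\otimes\delta_{y^{-1}x}.
\]
For $s,t\in G$ we have
\[
V^*(u_s\otimes\overline{u_t})V\delta_x=h(x)\,\delta_{sxt^{-1}},\qquad\text{where } h(x)=\big\langle(s\mu_x)^{1/2},\mu_{sxt^{-1}}^{1/2}\big\rangle.
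\]
Since $0\leq1-h(x)\leq\frac12\|s\mu_x-\mu_{sxt^{-1}}\|_1\to0$ as $x\to\infty/\Pp$, the pointwise products $(1-h)\xi_k$ tend to $0$ in $\ell^2(G)$. By linearity and norm continuity,
\begin{equation}\label{AO}
\|V^*(c\otimes\overline c)V\xi_k-c\,\xi_kc^*\|_2\to0\quad\text{for all }c\in C_r^*(G).
\end{equation}

Given $\varepsilon>0$, take $c_j$ as in Theorem \ref{locref}. Since $\xi_k$ is a contraction, we have $\|\xi_k-c_j\xi_kc_j^*\|_2=\|b_j\xi_kb_j^*-c_j\xi_kc_j^*\|_2\leq2\varepsilon$. Now \eqref{AO} yields
\[
r\|q\|_2-2r\varepsilon\leq\limsup_k\Big\|\sum_jc_j\xi_kc_j^*\Big\|_2\leq\Big\|\sum_jb_j\otimes\overline{b_j}\Big\|\,\|q\|_2.
\]
Let $\varepsilon\to0$ and apply Theorem \ref{amen}.
\end{proof}

\section{Relative solidity for arbitrary peripheral subgroups}

Without exactness we cannot use Theorem \ref{locref}. Instead we study the measure that $(a_k)$ induces on the boundary, in the spirit of Boutonnet and Carderi \cite{BC15}. Mass at a vertex of $K$ produces an intertwining; compare \cite{DKE22}. On the rest of the boundary we need to approximate only one tensor leg. This suffices because of Haagerup's inequality \cite[Lemma 2.4]{Haa85},
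\begin{equation}\label{CS}
\Big\|\sum_jc_j\otimes\overline{b_j}\Big\|\leq\Big\|\sum_jc_j\otimes\overline{c_j}\Big\|^{1/2}\Big\|\sum_jb_j\otimes\overline{b_j}\Big\|^{1/2}\qquad(b_j,c_j\in\M).
\end{equation}

\subsection{Vertex stabilizers and the boundary}

A subgroup fixing two distinct vertices of $K$ permutes the finitely many edges on geodesics between them, so it is finite. This gives an instance of Popa's mixing argument \cite[Section 3]{Pop06}.

\begin{lemma}\label{mixing}
Let $H$ be a vertex stabilizer and let $\B\subseteq p\M p$ be diffuse. If $\B\prec_\M\Ll(H)$, then $H$ is infinite and $\B'\cap p\M p\prec_\M\Ll(H)$.
\end{lemma}

\begin{proof}
Write $E=E_{\Ll(H)}$ and $\Cc=\B'\cap p\M p$, and take $e,f,\theta,w$ as in Theorem \ref{corner}. The algebra $\Q=\theta(e\B e)$ is diffuse. So $H$ is infinite, and there are unitaries $v_k\in\Q$ tending weakly to $0$. Since $H\cap gHg'$ is finite for $g,g'\notin H$, approximation by finite sums shows that $\|E(y^*v_ky)\|_2\to0$ for every $y\in\M$ with $E(y)=0$. If $y$ also lies in $\Q'\cap f\M f$, this norm equals $\|E(y^*y)\|_2$, so $y=0$. Hence $\Q'\cap f\M f\subseteq\Ll(H)$, and in particular $w\Cc w^*\subseteq\Ll(H)$.

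Now $w^*w\in(e\B e)'\cap e\M e=\Cc e$, so $w^*w=ee'$ for a projection $e'\in\Cc$. Then $c\mapsto wcw^*$ is a $*$-homomorphism $e'\Cc e'\to\Ll(H)$ with $(wcw^*)w=wc$.
\end{proof}

Let $K^0$ be the vertex set of $K$ and $\partial K$ its Gromov boundary.

\begin{theorem}[Bowditch, Ozawa]\label{boundary}
The set $\Delta K=K^0\sqcup\partial K$ has a compact Hausdorff topology for which $G$ acts by homeomorphisms and the following hold.
\begin{enumerate}
\item For $\varphi\in C(\Delta K)$ and $t\in G$, the function $x\mapsto\varphi(xto)-\varphi(xo)$ is in $c_0(G)$.
\item For large $m$ there are Borel maps $\partial K\ni z\mapsto\zeta^m_z\in\Prob(K^0)$ such that $\zeta_z^m$ is supported at distance between $2m$ and $6m$ from $o$, and $\sup_z\|s\zeta^m_z-\zeta^m_{sz}\|_1\to0$ for each $s\in G$.
\end{enumerate}
\end{theorem}

The topology and (2) are \cite[Theorem 6 and Lemma 8]{Oza06}. Part (1) is shown in the proof of \cite[Proposition 12]{Oza06}, in a step which needs only that stabilizers of pairs of distinct vertices are finite.

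Because these stabilizers are finite, there is an equivariant map from pairs of distinct vertices to $\Prob(G)$. The measures $\zeta^m_z$ and $\zeta^{4m}_z$ have disjoint supports, so we can integrate this map against their product. We obtain Borel maps $\nu^m:\partial K\to\Prob(G)$ with
\begin{equation}\label{nu}
\lim_m\,\sup_{z\in\partial K}\|s\nu^m_z-\nu^m_{sz}\|_1=0\quad\text{for all }s\in G.
\end{equation}

\subsection{Proof of Theorem \ref{C}}

Assume that $\B=\A'\cap p\M p$ has no amenable direct summand, so that it is diffuse. Suppose for a contradiction that $\A\nprec_\M\Ll(H_i)$ for all $i$, and take $(a_k)$ as in \eqref{escape}.

Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $\Hh$ be the Hilbert space obtained from the weakly null sequences in $\ell^2(G)$ with the form $\lim_\omega\langle\eta_k,\eta_k'\rangle$. Bounded operators on $\ell^2(G)$ act termwise on $\Hh$, and compact operators act as $0$; this is Calkin's representation. In particular $\M$ acts on both sides. The vector $\xi=(a_k)_k$ satisfies
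\begin{equation}\label{xi}
\|x\xi\|,\ \|\xi x\|\leq\|x\|_2\quad(x\in\M),\qquad b\xi=\xi b\quad(b\in\B).
\end{equation}
Let $\varphi\in C(\Delta K)$ act as multiplication by $x\mapsto\varphi(xo)$. Extend this representation on $\Hh$ to bounded Borel functions by the spectral theorem. We have $u_s\varphi u_s^*=\varphi(s^{-1}\,\cdot\,)$. By Theorem \ref{boundary}(1), every $\varphi$ commutes with the right action of $G$ on $\Hh$.

\begin{claim}\label{noatoms}
For each $v\in K^0$, the projection $P_v=1_{\{v\}}$ satisfies $P_v\xi=0$.
\end{claim}

\begin{proof}
Let $b$ be a unitary of $\B$. For a contraction $c\in\mathbb C[G]$ we have $\|P_v(\xi bc)\|\leq\|P_v(\xi b)\|$. By Kaplansky's theorem we may let $\|c-b^*\|_2\to0$. Then \eqref{xi} gives $\|P_v\xi\|\leq\|P_vb\xi\|$.

Let $H$ be the stabilizer of $v$, and $T$ a set of representatives of $G/H$. For $c\in\mathbb C[G]$ we have
\[
P_vc=P_vc\sum_{g\in T}P_{gv}\qquad\text{and}\qquad P_vcP_{gv}=P_vE_{\Ll(H)}(cu_g)u_g^*,
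\]
as one checks for $c=u_s$. So if $\|c\|\leq1$ and $F\subseteq T$ is finite, then
\[
\|P_vc\xi\|\leq\sum_{g\in F}\|E_{\Ll(H)}(cu_g)\|_2+\Big\|\sum_{g\in T\setminus F}P_{gv}\xi\Big\|.
\]
By Kaplansky's theorem and \eqref{xi}, this holds for all contractions $c\in\M$.

If $P_v\xi\neq0$, choose $F$ so that the last term is at most $\frac12\|P_v\xi\|$. Then we have $\sum_{g\in F}\|E_{\Ll(H)}(bu_g)\|_2\geq\frac12\|P_v\xi\|$ for all unitaries $b\in\B$, so $\B\prec_\M\Ll(H)$. By Lemma \ref{mixing}, $H$ is infinite, hence conjugate to some $H_i$, and $\B'\cap p\M p\prec_\M\Ll(H_i)$. This contradicts \eqref{escape}, because the $a_k$ are unitaries of $\B'\cap p\M p$.
\end{proof}

Define a contraction $S:\ell^2(G)\to\Hh$ by $Sx=\xi x$ for $x\in\M$. As $K^0$ is countable, Claim \ref{noatoms} gives $1_{\partial K}\xi=\xi$, and therefore $1_{\partial K}S=S$. Let $\varphi_{m,y}$ be the function equal to $\nu^m_z(y)^{1/2}$ at $z\in\partial K$ and to $0$ on $K^0$. Define contractions
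\[
W_m:\Hh\to\ell^2(G)\otimes\Hh,\qquad W_m\eta=\sum_{y\in G}\delta_y\otimes u_y^*\varphi_{m,y}\eta,
\]
and put $\Phi_m(X)=S^*W_m^*(X\otimes1)W_mS$ for $X\in\mathbb B(\ell^2(G))$. Both $S$ and $W_m$ intertwine the right actions of $G$, where $G$ acts on $\ell^2(G)\otimes\Hh$ through $\Hh$. Thus $\Phi_m$ is a normal completely positive contraction with values in $\M$.

We have $W_m^*(u_s\otimes1)W_m=u_s\sum_y\varphi_{m,sy}(s\,\cdot\,)\,\varphi_{m,y}$, which tends in norm to $u_s1_{\partial K}$ by \eqref{nu}. Hence $\Phi_m(c)\to S^*cS$ for $c\in\mathbb C[G]$. Fix $q$ and $b_1,\dots,b_r$ as in Theorem \ref{amen}. Since $a_k$ commutes with $\B$,
\begin{equation}\label{limit}
\lim_m\tau(\Phi_m(c)b_j^*)=\langle c\xi,\xi b_j\rangle=\lim_\omega\tau(ca_kb_j^*a_k^*)=\tau(cb_j^*).
\end{equation}

The functional $X\otimes\overline b\mapsto\tau(q\Phi_m(X)q\,b^*)$ is positive on the algebraic tensor product of $\mathbb B(\ell^2(G))$ and $\overline{\B q}$. Its value at the unit is at most $\tau(q)$. If $Q$ is a finite rank projection, then $Q\mathbb B(\ell^2(G))Q\otimes\overline{\B q}$ is already a C$^*$-algebra, so the functional has norm at most $\tau(q)$ on it. Let $Q\nearrow1$ and use normality of $\Phi_m$. For all contractions $c_j\in\mathbb C[G]$ we get, with the help of \eqref{CS},
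\[
\Big|\sum_j\tau(\Phi_m(c_j)b_j^*)\Big|\leq\tau(q)\Big\|\sum_jc_j\otimes\overline{b_j}\Big\|\leq\tau(q)\,r^{1/2}\Big\|\sum_jb_j\otimes\overline{b_j}\Big\|^{1/2}.
\]
Let $m\to\infty$, and then let $\|c_j-b_j\|_2\to0$ using Kaplansky's theorem. By \eqref{limit} the left side tends to $r\tau(q)$. Thus $\|\sum_jb_j\otimes\overline{b_j}\|\geq r$. By Theorem \ref{amen}, $\B$ is amenable, a contradiction. \qed

\end{document}
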